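\documentclass{amsart}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\KS}{\mathit{C}}
\DeclareMathOperator{\KP}{\mathit{K}}

\begin{document}

\title[Complexity of complexity: a direct proof]
{Complexity of complexity: a direct proof of the tight bound for plain and prefix complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharpening a theorem of P\'eter G\'acs (1974), Bruno Bauwens and Alexander Shen (2014) proved that every length $n$ has a string $x$ with $\KS(\KS(x)|x)\ge\log n-O(1)$, and that the same is true for prefix complexity. They obtain $x$ from a winning strategy in a game played on infinitely many boards. We give a short proof that defines $x$ directly, as the first complex string in a certain enumerable list. The key step is to describe $x$ by a padded program for the string just before it in the list. For prefix complexity only the padding has to be changed.
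\end{abstract}

\maketitle

\section*{Introduction}

The plain Kolmogorov complexity $\KS(x)$, the length of a shortest program for a binary string $x$, is not a computable function of $x$ (see~\cite{LV,SUV} for background). The conditional complexity $\KS(\KS(x)|x)$ measures how many bits of advice are needed to find it. For an $n$-bit string, $\log n+O(1)$ bits are enough, since the advice can be the number $\KS(x)\le n+O(1)$ itself. G\'acs~\cite{Gacs} found that for some strings of each length $\log n-\log\log n-O(1)$ bits are necessary.

Bauwens and Shen~\cite{BS} closed the gap by refining a game argument of Kalinina~\cite{Kalinina}. They proved the lower bound $\log n-O(1)$, for a string of complexity at least about $n/2$, and extended it to prefix complexity $\KP$. As they point out, the tight bound can also be derived from a theorem of Beigel et al.~\cite[Theorem~3.1]{Beigel}: an algorithm that enumerates candidates for $\KS(x)$, always including the correct value, needs $\Omega(n)$ candidates for some string of each large length~$n$.

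\smallskip
In Section~\ref{sec:main} we prove the plain and prefix theorems (Theorems 1 and 2 of~\cite{BS}) from the definitions. The proof in~\cite{BS} sets up a game, verifies a winning strategy, runs it for all lengths simultaneously, and counts the tokens on all the boards to obtain an unconditional description of $x$. For prefix complexity, a further estimate of a Kraft sum is made. We replace the game by the choice of a least number, and both counts by one observation: the first string of complexity at least $i$ in a list is determined by its predecessor, and the predecessor has a program shorter than~$i$. As the predecessor has the same length $n$, no bits are spent on~$n$.

Several ingredients come from earlier work. A nested family of enumerable sets of strings already appears in G\'acs' proof (see~\cite[Section~3.3]{GacsNotes}). The condition that defines our sets is a static form of White's rule in~\cite{BS}, to play in the highest cell of a column that is not blackened, and the three properties we establish are those of her surviving token. Storing a number in the length of a padded program is a standard device, and it is folklore that the lexicographically first string of complexity at least $i$ has complexity $i+O(1)$. What we add is the extremal choice and its combination with the description by a predecessor.

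\smallskip
In Section~\ref{sec:scale} we note that the same proof gives strings for which $n-\KS(x)$ is of order $2^k$ and $\KS(\KS(x)|x)=k+O(1)$, for any prescribed $k\le\log n-2$.

Logarithms are binary, and the constants in $O(\cdot)$ depend only on the choice of optimal machines.

\section{Complexity of complexity reaches $\log n$}\label{sec:main}

\begin{theorem}[Bauwens and Shen~\cite{BS}]\label{th:plain}
For some constant $c$ and every $n\ge1$ there is an $n$-bit string $x$ with
\[
\KS(\KS(x)|x)\ge\log n-c \qquad\text{and}\qquad \KS(x)>n/2 .
\]
\end{theorem}

\subsection{The choice of the string}

Put $k=\lfloor\log n\rfloor-1$. Call a number $j$ \emph{easy} for an $n$-bit string $x$ if $\KS(j|x)<k$. There are fewer than $2^k\le n/2$ programs shorter than $k$, so fewer than $n/2$ numbers are easy for any given $x$. For $0\le i\le n$ let
\[
A_{n,i}=\bigl\{x\in\{0,1\}^n : \text{every $j$ with $i<j\le n$ is easy for $x$}\bigr\}.
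\]
That $j$ is easy for $x$ can be confirmed by running all programs in parallel. So we can fix an algorithm that, given $n$ and $i$, lists $A_{n,i}$ without repetitions. (It need not halt.)

\begin{quote}
\emph{Let $i$ be the least number such that $A_{n,i}$ contains a string of complexity at least $i$, and let $x$ be the first such string in the list of $A_{n,i}$.}
\end{quote}
Such an $i$ exists, because $A_{n,n}$ contains all $n$-bit strings and one of them has complexity at least $n$.

\subsection{Proof of Theorem~\ref{th:plain}}

We check three properties of $i$ and $x$.

\smallskip
(a) $i>n/2$. Indeed, the $n-i$ numbers $i+1,\dots,n$ are easy for $x$, so $n-i<n/2$.

\smallskip
(b) $\KS(i|x)\ge k$. Otherwise $i$ is easy for $x$ as well, so $x\in A_{n,i-1}$. Since $\KS(x)\ge i-1$, this contradicts the minimality of $i$.

\smallskip
(c) $i\le\KS(x)\le i+O(1)$. The left inequality holds by the choice of $x$. If $x$ opens the list, it is computable from $n$ and $i$, so $\KS(x)\le O(\log n)+O(1)\le i+O(1)$ by~(a). Otherwise let $y$ be the string just before $x$. By the choice of $x$, the string $y$ has a program $p$ with $|p|<i$. Pad it to the $i$-bit string
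\[
q=p\,1\,0^{\,i-|p|-1}.
\]
The following algorithm, the same for all $n$, computes $x$ from $q$. Set $i=|q|$. Delete the last $1$ of $q$ and the zeros after it to get $p$. Run $p$ to get $y$, and set $n=|y|$. List $A_{n,i}$ and output the string that follows $y$. Hence $\KS(x)\le i+O(1)$.

\smallskip
By (c), the number $i$ can be recovered from $\KS(x)$ and $O(1)$ more bits. So (b) gives
\[
\KS(\KS(x)|x)\ge\KS(i|x)-O(1)\ge\log n-O(1),
\]
and $\KS(x)\ge i>n/2$ by (a). \qed

\medskip
\textbf{Remark.} The theorem of Beigel et al.\ quoted in the introduction follows at once. If $\KS(x)$ is among the first $\ell$ numbers that a fixed algorithm enumerates on input $x$, then its position describes it, so $\KS(\KS(x)|x)\le\log\ell+O(1)$. For our string $x$ this forces $\ell=\Omega(n)$.

\subsection{The case of prefix complexity}

\begin{theorem}[Bauwens and Shen~\cite{BS}]\label{th:prefix}
For some constant $c$ and every $n\ge1$ there is an $n$-bit string $x$ with
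\[
\KS(\KP(x)|x)\ge\log n-c \qquad\text{and}\qquad \KP(x)>n/2 .
\]
Moreover, this string satisfies $\KP(\KP(x)|x)=\log n+O(1)$.
\end{theorem}

\begin{proof}
Keep the same lists, and choose $i$ and $x$ as before with ``complexity'' now meaning $\KP$. The existence of $i$, properties (a) and (b), and the case where $x$ opens the list are handled in the same words. In the remaining case of (c), the predecessor $y$ has a program $p$ with $|p|<i$ for the optimal prefix-free machine $U$, and we use the padding
\[
q=p\,0^{\,i-|p|-1}\,1 .
\]
The decoder searches for a prefix $p$ of its input $q$ on which $U$ halts; there is at most one. It diverges unless the rest of $q$ has the form $0^t1$, and otherwise continues as before with $i=|q|$ and $y=U(p)$. Both the domain of $U$ and the set $\{0^t1: t\ge0\}$ are prefix-free, so the domain of the decoder is prefix-free too. Thus $i\le\KP(x)\le i+O(1)$, and the two displayed inequalities of the theorem follow from (a) and (b).

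Finally, $i\le n$ can be written with exactly $\lfloor\log n\rfloor+1$ bits, and this length is computable from $x$. Therefore $\KP(\KP(x)|x)\le\KP(i|x)+O(1)\le\log n+O(1)$. The matching lower bound holds because $\KP(\cdot|x)\ge\KS(\cdot|x)-O(1)$.
\end{proof}

\section{Strings with prescribed complexity of complexity}\label{sec:scale}

It is remarked in~\cite{BS} that $n/2$ can be raised to $\alpha n$ for any $\alpha<1$. A more precise statement, which is not needed for the theorems above, is obtained by letting $k$ vary.

\begin{theorem}\label{th:scale}
For some constant $c$ and all integers $k\ge0$ and $n\ge2^{k+2}$ there is an $n$-bit string $x$ with
\[
n-2^{k+1}<\KS(x)\le n-2^k+c \qquad\text{and}\qquad k-c\le\KS(\KS(x)|x)\le k+c .
\]
The same holds with $\KP(x)$ in place of $\KS(x)$.
\end{theorem}

\begin{proof}
Define easy numbers using the given $k$, and put $m=n-2^k$. For $0\le i\le m$, list the $n$-bit strings for which every $j$ with $i<j\le m$ is easy. Choose $i$ and $x$ from these lists as before. The count in (a) now gives $0\le m-i<2^k$, that is,
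\[
2^k\le n-i<2^{k+1}.
\]
In particular $i>n/2$. The proof of (b) is unchanged. In (c) the listing algorithm also needs $k$, but $k=\lfloor\log(n-i)\rfloor$ is computable from $n$ and $i$, so (c) holds as well, for either kind of complexity. It remains to note that $\KS(i|x)\le k+O(1)$, since $n-i$ has $k+1$ binary digits.
\end{proof}

For $1/2\le\alpha<1$ and $n\ge2/(1-\alpha)$, the choice $k=\lfloor\log((1-\alpha)n)\rfloor-1$ gives an $n$-bit string $x$ with $\KS(x)>\alpha n$ and $\KS(\KS(x)|x)\ge\log n-\log\frac1{1-\alpha}-O(1)$.

\begin{thebibliography}{9}

\bibitem{BS}
B.~Bauwens and A.~Shen,
\emph{Complexity of complexity and strings with maximal plain and prefix Kolmogorov complexity},
The Journal of Symbolic Logic \textbf{79} (2014), no.~2, 620--632; arXiv:1202.6668.

\bibitem{Beigel}
R.~Beigel, H.~Buhrman, P.~Fejer, L.~Fortnow, P.~Grabowski, L.~Longpr\'e, A.~Muchnik, F.~Stephan, and L.~Torenvliet,
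\emph{Enumerations of the Kolmogorov function},
The Journal of Symbolic Logic \textbf{71} (2006), no.~2, 501--528.

\bibitem{Gacs}
P.~G\'acs,
\emph{On the symmetry of algorithmic information},
Soviet Mathematics Doklady \textbf{15} (1974), 1477--1480.

\bibitem{GacsNotes}
P.~G\'acs,
\emph{Lecture notes on descriptional complexity and randomness},
arXiv:2105.04704.

\bibitem{Kalinina}
E.~Kalinina,
Master's thesis, Moscow State University, 2011.

\bibitem{LV}
M.~Li and P.~Vit\'anyi,
\emph{An Introduction to Kolmogorov Complexity and Its Applications},
4th ed., Springer, 2019.

\bibitem{SUV}
A.~Shen, V.~A.~Uspensky, and N.~Vereshchagin,
\emph{Kolmogorov Complexity and Algorithmic Randomness},
American Mathematical Society, 2017.

\end{thebibliography}

\end{document}
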